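\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\ww}{\mathsf w}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Structure of quantum (finite and affine) $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every simple Lie algebra $\g$, nilpotent element $f$ and level $k$, we construct free generators of the quantum affine $W$-algebra $W^k(\g,f)$ and express their $\lambda$-brackets as an explicit finite sum over trees. The classical limit of this sum is the formula of De Sole, Kac and Valeri for the classical affine $\mc W$-algebra. The same trees give generators and defining relations for every quantum finite $W$-algebra. We also obtain a formal inverse Hamiltonian reduction for all $\g$, $f$ and $k$.
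\end{abstract}

\section{Introduction}

Hamiltonian reduction attaches four algebras to a simple Lie algebra $\g$ and an $\mf{sl}_2$-triple $\{e,2x,f\}$ in it:
\begin{equation}\label{square}
\begin{array}{ccc}
\mc W(\g,f)&\xleftarrow{\ \text{cl.\ limit}\ }&W^k(\g,f)\\[2pt]
{\scriptstyle\text{Zhu}}\big\downarrow&&\big\downarrow{\scriptstyle\text{Zhu}}\\
\mc W^{\fin}(\g,f)&\xleftarrow{\ \text{cl.\ limit}\ }&W^{\fin}(\g,f)
\end{array}
\end{equation}
On the left are a Poisson vertex algebra (PVA) and a Poisson algebra. On the right are a vertex algebra \cite{FF90,KRW03} and an associative algebra \cite{Pre02}. Each has free generators $w(a)$ parametrized by the centralizer $\g^f$, and the basic structural problem is to write down such generators and their brackets.

For the left column the brackets were found by De Sole, Kac and Valeri \cite{DSKV16}. Let $a^\sharp$ be the component in $\g^f$ of $a\in\g=\g^f\oplus[e,\g]$, and let $\{u_\alpha\}$, $\{u^\alpha\}$ be bases of $[e,\g]$ with $(f|[u_\alpha,u^\beta])=\delta_{\alpha\beta}$. Put $H(b,a)=w([a,b]^\sharp)+(a|b)\partial$. Their main result \cite[Thm.~5.3]{DSKV16} says that $\{w(a)_\lambda w(b)\}$ is the symbol of the differential operator
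\begin{equation}\label{dskv}
H(b,a)+\sum_{t\geq1}(-1)^t\sum_{\alpha_1,\dots,\alpha_t}
H(b,u_{\alpha_1})H(u^{\alpha_1},u_{\alpha_2})\cdots H(u^{\alpha_t},a)\,.
\end{equation}
(We set to zero their parameter $z$, which is restored by shifting the generators by constants.) They also found the part of $w(a)$ that is linear in $[e,\g]$. Their formula was extended to superalgebras in \cite{Suh20}.

The right column was left for future work in \cite{DSKV16}. There, free generators exist by \cite{Pre02,KW04}, and in any given example they can be computed by the algorithm of de Boer and Tjin \cite{dBT94}. To our knowledge, formulas have been available only for special families or special generators. In the affine case these include minimal nilpotents, generators of conformal weight $1$ and $\frac32$, and the conformal vector \cite{KW04,KW21}, as well as principal and rectangular nilpotents in type $A$ \cite{FL88,Pro15,AM17}. In the finite case they include type $A$ \cite{BK06,DSFV18}, rectangular nilpotents in the classical types \cite{Bro09}, and minimal nilpotents \cite{Pre07}. The general finite case is named in \cite{DSFV18} as one of the main problems of the theory. The recent perturbative quantization \cite{GWB26} treats principal nilpotents, and produces the $W$-algebra as the cohomology of a complex.

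Here we treat the right column of \eqref{square} for all $\g$, $f$ and $k$, the critical level included.

Section \ref{sec:def} recalls the definition of $W^k(\g,f)$. Our main result, Theorem \ref{main}, is stated in Section \ref{sec:formula}. It gives free generators of $W^k(\g,f)$ with defining relations
$$
[w(a)_\lambda w(b)]=w([a,b])+k(a|b)\lambda-\sum_{T,T'}\big\langle[r_T(a)\,{}_\lambda\, r_{T'}(b)]\big\rangle\,.
$$
The sum is over finitely many pairs of trees. The field $r_T(a)$ is an explicit expression in the generators and in an auxiliary $\beta\gamma$-system, and $\langle\cdot\rangle$ is the vacuum expectation value in the latter. Its coefficients are built from rational numbers, $k$, the structure constants and the bilinear form.

The proof, in Section \ref{sec:proof}, rests on a factorization of a completion of $V^k(\g)$ into the $W$-algebra and the $\beta\gamma$-system. This is a vertex algebra analogue of Losev's decomposition theorem \cite{Los10}. We split off the free fields in the manner of Goddard and Schwimmer \cite{GS88}, and make the factorization explicit by a recursion modelled on Fedosov's \cite{Fed94}. Solving a Maurer--Cartan equation by trees, and reading off relations from the obstruction, is the Kuranishi method of deformation theory.

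In Section \ref{sec:gen} we write the generators as elements of the BRST complex (Theorem \ref{gens}). Section \ref{sec:special} contains examples and shows that the classical limit of our formula is \eqref{dskv} (Theorem \ref{classical}). Section \ref{sec:fin} gives generators and relations for $W^{\fin}(\g,f)$ (Theorem \ref{finite}).

The last section embeds $V^k(\g)$ in a completed tensor product of $W^k(\g,f)$ with free fields. Such inverse Hamiltonian reductions go back to \cite{Sem94,Ada19}. They were constructed for hook nilpotents in \cite{Feh23}, and in type $A$ at generic level, also by deformation theory, in \cite{BN25}. Ours has no restriction on $\g$, $f$ or $k$, but it uses formal series where those works use localizations.

The base field is $\mb C$.

\section{Quantum affine $W$-algebras $W^k(\g,f)$}\label{sec:def}

\subsection{Setup and notation}

Fix a non-degenerate invariant symmetric form $(\cdot|\cdot)$ on $\g$, and let $\g=\bigoplus_{j\in\frac12\mb Z}\g_j$ be the $\ad x$-eigenspace decomposition. We write $|a|=j$ for $a\in\g_{-j}$, and extend by linearity formulas that involve $|a|$. Put $\mf m=[e,\g]$ and $\mf n=\g_{>0}$. We have $\g=\g^f\oplus\mf m$, $\g^f\subset\g_{\leq0}$ and $\mf n\subset\mf m$. Since $\dim\g^f=\dim\g_0+\dim\g_{1/2}$,
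\begin{equation}\label{dim}
\dim\mf m+\dim\g_{1/2}=2\dim\mf n\,.
\end{equation}

Choose a basis $\{u_i\}$ of $\ad x$-eigenvectors, indexed by $I_0\sqcup I_+\sqcup I_-$, whose three parts are bases of $\g^f$, $\mf n$ and $\mf m\cap\g_{\leq0}$. Greek indices run over $I_+\sqcup I_-$ unless stated otherwise. The form $\omega(a,b)=(f|[a,b])$ has kernel $\g^f$, so there is a basis $\{u^\alpha\}$ of $\mf m$ with $\omega(u_\alpha,u^\beta)=\delta_{\alpha\beta}$. Note that $|u^\alpha|=-1-|u_\alpha|$.

In a vertex algebra with vacuum $\mathbf 1$ we write $[A_\lambda A']=\sum_{n\geq0}\frac{\lambda^n}{n!}A_{(n)}A'$. An \emph{iterated product} of given elements is an expression formed from them and $\mathbf 1$ by $n$-th products, $n\in\mb Z$. An \emph{ordered monomial} is a product of their negative modes, in a fixed order and with no odd mode repeated, applied to $\mathbf 1$. The elements are \emph{free generators} if the ordered monomials form a basis.

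\subsection{Construction of the quantum affine $W$-algebra}

Let $V=V^k(\g)$ be the universal affine vertex algebra, with $[a_\lambda b]=[a,b]+k(a|b)\lambda$. Let $F^{\rm ch}$ be the free field algebra on odd generators $\varphi(u_\alpha),\varphi^\alpha$, $\alpha\in I_+$, with $[\varphi(u_\alpha)_\lambda\varphi^\beta]=\delta_{\alpha\beta}$. Let $F^{\rm ne}$ be the free field algebra on even generators $\Phi(u)$, $u\in\g_{1/2}$, with $[\Phi(u)_\lambda\Phi(v)]=-\omega(u,v)$. The linear maps $\varphi$ and $\Phi$ are extended by zero to the other eigenspaces of $\ad x$. In $C=V\otimes F^{\rm ch}\otimes F^{\rm ne}$ put
$$
Q=\sum_{\alpha\in I_+}\big(u_\alpha-(f|u_\alpha)+\Phi(u_\alpha)\big)\varphi^\alpha
-\frac12\sum_{\alpha,\beta\in I_+}:\!\varphi([u_\alpha,u_\beta])\varphi^\alpha\varphi^\beta\!:\,.
$$
Then $d=Q_{(0)}$ has square zero, and $W=W^k(\g,f)$ is the cohomology $H(C,d)$. This is the definition of \cite{KRW03} with $f$ replaced by the conjugate element $-f$, to match the signs of \cite{DSKV16}. The conformal weights are $\Delta(a)=\Delta(\varphi(a))=1+|a|$, $\Delta(\varphi^\alpha)=-|u_\alpha|$ and $\Delta(\Phi(u))=\frac12$.

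Put $J(a)=a+\sum_{\alpha\in I_+}:\!\varphi([a,u_\alpha])\varphi^\alpha\!:$. We use two facts from \cite{KW04} (see also \cite[Sec.~5]{DSK06}). First,
$$
\hat u:=d\varphi(u)=J(u)-(f|u)+\Phi(u)\qquad(u\in\mf n)\,.
$$
Second, the ordered monomials in the $J(u_i)$ with $i\in I_0\sqcup I_-$, the $\varphi^\alpha$ and the generators of $F^{\rm ne}$ span a $d$-stable vertex subalgebra $C^-$.

\begin{lemma}\label{Pi}
Let $\mf a$ be the span of the negative modes of $\varphi(u)$ and $\hat u$, $u\in\mf n$. Then $C=C^-\oplus\mf aC$, and $\mf aC$ is a contractible subcomplex. Thus the projection $\Pi:C\to C^-$ is a homotopy inverse of the inclusion.
\end{lemma}

\begin{proof}
This is the decomposition of \cite{dBT94,KW04}. We recall the argument because we shall need it over a polynomial ring. We have $[\hat u_\lambda\varphi(v)]=\varphi([u,v])$, and applying $d$ gives $[\hat u_\lambda\hat v]=\widehat{[u,v]}$. So $\mf a$ is a differential graded Lie algebra, and it is contractible as a complex.

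Filter $C$ by giving order $2$ to the currents and order $1$ to the free fields. The associated graded is a free supercommutative differential algebra. In it, the symbols of $\varphi(u_\alpha)$, $\hat u_\alpha$ and the generators of $C^-$ arise from the original generators by a triangular substitution. Hence these elements freely generate $C$, and $U(\mf a)\otimes C^-\to C$ is an isomorphism of complexes. Symmetrization identifies the augmentation ideal of $U(\mf a)$ with the contractible complex $S^{>0}(\mf a)$.
\end{proof}

Since $C^-$ has no negative cohomological degrees, $H^0(C,d)$ is a subalgebra of $C^-$.

\section{Explicit formula for the vertex algebra structure of $W^k(\g,f)$}\label{sec:formula}

\subsection{The $\beta\gamma$-system}

Let $F$ be the free field algebra generated by even elements $y(a)$, linear in $a\in\g$, with
$$
y(\g^f)=0\,,\qquad[y(a)_\lambda y(b)]=\omega(a,b)\,.
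$$
As a vector space, $F$ is the polynomial ring in the commuting operators $y^\alpha_n=y(u^\alpha)_{(-n-1)}$, $n\geq0$, and $y(u_\alpha)_{(n)}=\partial/\partial y^\alpha_n$. The field of a polynomial $P$ is given by Wick's formula
\begin{equation}\label{wick}
P(z)P'=\mu\,(e^{z\partial}\otimes1)\exp\Big(\sum_{\alpha,\beta,m,n}\binom{m+n}{m}\frac{(-1)^m\omega(u^\alpha,u^\beta)}{z^{m+n+1}}\,\frac{\partial}{\partial y^\alpha_m}\otimes\frac{\partial}{\partial y^\beta_n}\Big)(P\otimes P')\,,
\end{equation}
where $\mu$ is the product of polynomials. We set $\Delta(y(a))=1+|a|$. We also define the \emph{degree} by $\deg y^\alpha_n=2|u^\alpha|+1$. It is additive under all $n$-th products.

For a vertex algebra $B$, the products in $B\otimes F$ are
\begin{equation}\label{tensor}
(X\otimes P)_{(n)}(X'\otimes P')=\sum_{j\in\mb Z}X_{(j)}X'\otimes P_{(n-j-1)}P'\,.
\end{equation}
Let $\langle\cdot\rangle:B\otimes F\to B$ be the map that sets all $y^\alpha_n$ to zero. It commutes with $\partial$ and with the modes of elements of $B$.

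\subsection{The sum over trees}

A \emph{$1$-cochain} with values in a vertex algebra $M$ is a linear map $r:\g\to M$. A \emph{$2$-cochain} is a bilinear map $\Omega_\lambda=\sum_n\frac{\lambda^n}{n!}\Omega_{(n)}:\g\times\g\to M[\lambda]$ with $\Omega_\lambda(a,b)=-\Omega_{-\lambda-\partial}(b,a)$. We shall use the $2$-cochains
\begin{equation}\label{ops}
\begin{gathered}
K_\lambda(a,b)=(a|b)\lambda\,,\qquad (Dr)_\lambda(a,b)=r([a,b])\,,\\
[r,s]_\lambda(a,b)=[r(a)_\lambda s(b)]+[s(a)_\lambda r(b)]\,.
\end{gathered}
\end{equation}
For $M=B\otimes F$, define a map $h$ from $2$-cochains to $1$-cochains by
\begin{equation}\label{h}
(h\Omega)(u_j)=\frac1{N_+}\sum_{\substack{\alpha\in I_+\\ n\geq0}}y^\alpha_n\,\Omega_{(n)}(u_\alpha,u_j)
+\frac1{N_-}\sum_{\substack{\alpha\in I_-\\ n\geq0}}y^\alpha_n\,\Omega_{(n)}(u_\alpha,u_j)\Big|_{N_+=0}\,.
\end{equation}
On each monomial in these sums, $N_\pm$ is the number of factors $y^\beta_m$ with $\beta\in I_\pm$, increased by one if $j\in I_\pm$. In the second sum only the monomials with $N_+=0$ are kept.

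Let $w:\g^f\to B$ be any linear map, extended by zero on $\mf m$. Consider planar rooted trees in which every vertex has at most two children and every leaf is labelled $w$, $y$ or $k$. Write $(T)$ and $(T,T')$ for the trees obtained by attaching one or two trees to a new root. To each tree we assign a $1$-cochain:
\begin{equation}\label{trees}
r_w=w\,,\quad r_y=hDy\,,\quad r_k=k\,hK\,,\quad r_{(T)}=hDr_T\,,\quad r_{(T,T')}=-\tfrac12h[r_T,r_{T'}]\,.
\end{equation}
The \emph{order} of a tree is the number of its vertices other than the leaves labelled $w$ or $y$. Let $\rho_n$ be the sum of $r_T$ over the finitely many trees $T\neq w$ of order $n$. Sorting trees by their root shows that, for a formal variable $\ep$, the series $r=w+\sum_{n\geq0}\ep^n\rho_n$ is the unique solution of
\begin{equation}\label{fix}
r=w+hDy+\ep\,h\mc R(r)\,,\qquad\text{where}\quad\mc R(r)=Dr+kK-\tfrac12[r,r]\,.
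\end{equation}

For $a,b\in\g^f$ put
$$
\kappa(a,b)=k(a|b)+\tfrac12\tr_{\g/\g^f}(\ad a\,\ad b)\,,\qquad
R_t(a,b)=-\sum_{i+j=2t}\big\langle[\rho_i(a)_\lambda\rho_j(b)]\big\rangle\in B[\lambda]\,.
$$

\begin{theorem}\label{main}
Let $\g$, $f$ and $k\in\mb C$ be arbitrary.
\begin{enumerate}[(a)]
\item There is a linear map $w:\g^f\to W^k(\g,f)$, with $\Delta(w(a))=1+|a|$, such that the $w(u_i)$, $i\in I_0$, are free generators and
\begin{equation}\label{ope}
[w(a)_\lambda w(b)]=w([a,b])+\kappa(a,b)\lambda+\sum_{1\leq t\leq|a|+|b|}R_t(a,b)\qquad(a,b\in\g^f)\,,
\end{equation}
where $t$ runs over integers.
\item These are defining relations: every linear map from $\g^f$ to a vertex algebra $B$ that satisfies \eqref{ope} extends uniquely to a homomorphism $W^k(\g,f)\to B$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\subsection{Preliminary results}

The \emph{depth} of an iterated product of $w(c_1),\dots,w(c_s)$ is $|c_1|+\dots+|c_s|\geq0$.

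\begin{lemma}\label{props}
For any $B$ and $w$ the following hold.
\begin{enumerate}[(a)]
\item $\langle\rho_n(\g)\rangle=0$, $\rho_0(\g)\subset F$, and $\rho_n(\mf n)\subset F$.
\item $\rho_n(a)$ is a combination of terms $X\otimes P$, where $X$ is an iterated product of some depth $m$, and $P$ is a monomial of degree $2|a|-n-2m$ whose number of factors has the parity of $n$. Hence $\langle[\rho_i(a)_\lambda\rho_j(b)]\rangle=0$ for odd $i+j$, and $R_t(a,b)$ is a combination of iterated products of depth $|a|+|b|-t$. In particular, $R_t(a,b)=0$ for $t>|a|+|b|$.
\item For $a,b\in\g^f$ and $c\in\g$ we have $\rho_0(a)=\frac12\sum_\alpha y^\alpha_0\,y([u_\alpha,a])$ and
$$
[\rho_0(a)_\lambda y(c)]=y([a,c])\,,\qquad
[\rho_0(a)_\lambda\rho_0(b)]=\rho_0([a,b])+\big(k(a|b)-\kappa(a,b)\big)\lambda\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims of (a) are clear. For $j\in I_+$ the second sum in \eqref{h} is absent, so $h\Omega|_{\mf n}$ depends only on $\Omega|_{\mf n\times\mf n}$. Since $\mf n$ is a subalgebra and $w(\mf n)=0$, the third claim follows by induction on the tree.

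Part (b) also follows by induction on the tree. The products in $F$ respect the degree and the parity of the number of factors, while the term of \eqref{h} with argument $u_\alpha$ adds one factor, of degree $-2|u_\alpha|-1$.

For (c), let $\sigma(a)=\frac12\sum_\alpha y^\alpha_0\,y([u_\alpha,a])$. Since $\ad a$ preserves $\omega$, we have $\partial\sigma(a)/\partial y^\alpha_0=y([u_\alpha,a])$. Euler's identity turns \eqref{h} into $\rho_0(a)=\sigma(a)$, and skewsymmetry gives the first bracket. That bracket implies $\sigma(a)_{(0)}\sigma(b)=\sigma([a,b])$ and
$$
\sigma(a)_{(1)}\sigma(b)=\tfrac12\sum_\alpha\omega([a,u^\alpha],[u_\alpha,b])=-\tfrac12\tr_{\g/\g^f}(\ad a\,\ad b)\,,
$$
and that the higher products vanish.
\end{proof}

\begin{remark}\label{universal}
Formulas \eqref{wick}--\eqref{trees} expand $\rho_n(a)$ in iterated products of the $w(c)$ with coefficients that are polynomial in $k$ and independent of $B$. When $B$ has no negative conformal weights, as for $B=W$, we may discard the products containing a subproduct of negative weight. This leaves a finite expression, which can be written down with no knowledge of $W$.

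The right side of \eqref{ope} is not in Poincar\'e--Birkhoff--Witt (PBW) normal form, and it may contain $n$-th products with $n\geq0$. By Lemma \ref{props}(b), rewriting it in ordered monomials by the usual vertex algebra identities uses \eqref{ope} only for pairs of total depth at most $|a|+|b|-1$. We do not give a closed formula for the coefficients after this reordering.
\end{remark}

We next interpret $h$ as a homotopy. Let $\Lambda$ be the exterior algebra on symbols $\theta^i_n$, where $i$ indexes the basis of $\g$ and $n\geq0$. With $\partial\theta^i_n=(n+1)\theta^i_{n+1}$, it is a commutative vertex superalgebra. For any $M$, the space $L=(\Lambda\otimes M)/\partial(\Lambda\otimes M)$ is a Lie superalgebra under the $0$-th product
$$
(\xi\otimes A)_{(0)}(\xi'\otimes A')=\sum_{n\geq0}\tfrac1{n!}(\partial^n\xi)\,\xi'\otimes A_{(n)}A'\,,
$$
and it is graded by the exterior degree. For $m\geq1$, integration by parts identifies $L^m$ with the skewsymmetric part of
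$$
\big((\Lambda^1)^{\otimes m}\otimes M\big)/\operatorname{Im}\partial\;\simeq\;(\Lambda^1)^{\otimes(m-1)}\otimes\g^*\otimes M\,.
$$
So $L^m$ is torsion free if $M$ is a torsion free $\mb C[\ep]$-module. Moreover, $1$- and $2$-cochains are identified with $L^1$ and $L^2$ by
$$
r\mapsto\sum_i\theta^i_0\,r(u_i)\,,\qquad\Omega\mapsto\frac12\sum_{i,j,n}\theta^i_n\theta^j_0\,\Omega_{(n)}(u_i,u_j)\,,
$$
and the bracket of $1$-cochains is the one in \eqref{ops}.

\begin{lemma}\label{homotopy}
Let $M=B\otimes F$ and $\nabla=[y,\cdot\,]$. Let $p:L\to L$ set all $y^\alpha_n$ and $\theta^\alpha_n$ to zero. Then $h$ extends to an operator of degree $-1$ on $L$, which raises the number of factors $y$ by one, and
$$
\nabla h+h\nabla=1-p\,,\qquad h\nabla h=h\,,\qquad p\nabla=0\,.
$$
On cochains, $(pr)(a)=\langle r(a^\sharp)\rangle$ and $(p\Omega)(a,b)=\langle\Omega(a^\sharp,b^\sharp)\rangle$.
\end{lemma}

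\begin{proof}
On $\Lambda\otimes M$ we have $\nabla=\sum_{\alpha,n}\theta^\alpha_n\,\partial/\partial y^\alpha_n$, the de Rham differential. Put $\iota_\pm=\sum_{\alpha\in I_\pm,n}y^\alpha_n\,\partial/\partial\theta^\alpha_n$. Then $N_\pm=\nabla\iota_\pm+\iota_\pm\nabla$ counts the factors $y^\alpha_n,\theta^\alpha_n$ with $\alpha\in I_\pm$. All these operators commute with $\partial$ and preserve $N_+$ and $N_-$.

Define $h$ as $\iota_+/N_+$ where $N_+>0$, as $\iota_-/N_-$ where $N_+=0<N_-$, and as $0$ where $N_+=N_-=0$. The identities hold on each joint eigenspace. By the skewsymmetry of $\Omega$, we have $(\iota_\pm\Omega)(b)=\sum_{\alpha\in I_\pm,n}y^\alpha_n\Omega_{(n)}(u_\alpha,b)$, which gives \eqref{h}.
\end{proof}

Finally, let $r$ be a $1$-cochain and put $A(a)=\ep^{-2}(f|a)+\ep^{-1}y(a)+r(a)$. Expanding, we find
\begin{equation}\label{MC}
\ep\Big([A(a)_\lambda A(b)]-A([a,b])-k(a|b)\lambda\Big)=\big(\nabla r-Dy-\ep\mc R(r)\big)_\lambda(a,b)\,.
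\end{equation}

\section{Factorization of the affine vertex algebra}\label{sec:proof}

\subsection{A contraction of $V^k(\g)$}

Grade $V[\ep^{\pm1}]$ by the power of $\ep$, called the \emph{degree}, and by conformal weight, with $\Delta(\ep)=0$. The elements $\bar a=\ep^{2|a|}a$ have the same $\lambda$-brackets as the currents $a$. Put $\eta(a)=\ep^{2|a|+1}(a-(f|a))$ for $a\in\mf m$, and $\eta(\g^f)=0$. Then
$$
\bar a=\ep^{-2}(f|a)+\ep^{-1}\eta(a)+\overline{a^\sharp}\qquad(a\in\g)\,.
$$
Hence, for $a,b\in\mf m$ and $q\in\g^f$,
\begin{equation}\label{contraction}
\begin{aligned}
{}[\eta(a)_\lambda\eta(b)]&=\omega(a,b)+\ep\,\eta([a,b])+\ep^2\big(\overline{[a,b]^\sharp}+k(a|b)\lambda\big)\,,\\
[\bar q_\lambda\eta(a)]&=\eta([q,a])+\ep\big(\overline{[q,a]^\sharp}+k(q|a)\lambda\big)\,.
\end{aligned}
\end{equation}
By the PBW theorem, the $\eta(u_\alpha)$ and the $\bar u_i$, $i\in I_0$, freely generate a vertex algebra $V_\ep$ over $\mb C[\ep]$. Put $V_N=V_\ep/\ep^NV_\ep$ and $\widehat V=\varprojlim V_N$. Constructions in such limits, including $\widehat\otimes$, $L$ and the two gradings, are understood modulo each $\ep^N$.

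In $V_1$ the $\eta(a)$ generate a copy of $F$. By \eqref{contraction} and Lemma \ref{props}(c), the elements $w_0(q)=\bar q-\rho_0(q)$ commute with this copy, and $[w_0(q)_\lambda w_0(q')]=w_0([q,q'])+\kappa(q,q')\lambda$. The change of generators is invertible, so
\begin{equation}\label{V1}
V_1=V^\kappa(\g^f)\otimes F\,,
\end{equation}
where the first factor is the universal affine vertex algebra of $\g^f$ with the form $\kappa$.

\begin{proposition}\label{factor}
There exist a bigraded vertex algebra $B=\varprojlim B_N$, with $B_N=B/\ep^NB$ free over $\mb C[\ep]/(\ep^N)$ and $B_1=V^\kappa(\g^f)$, and an isomorphism $\phi:\widehat V\to B\,\widehat\otimes\,F$ that preserves both gradings and lifts \eqref{V1}, such that
\begin{equation}\label{phi}
\phi(\bar a)=\ep^{-2}(f|a)+\ep^{-1}y(a)+\ww(a^\sharp)+\sum_{n\geq0}\ep^n\rho_n(a)\qquad(a\in\g)\,.
\end{equation}
Here $\ww:\g^f\to B$ lifts $w_0$, the element $\ww(a)$ has degree $2|a|$ and weight $1+|a|$, and the $\rho_n$ are formed from $\ww$. Moreover,
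\begin{equation}\label{opeeps}
[\ww(a)_\lambda\ww(b)]=\ww([a,b])+\kappa(a,b)\lambda+\sum_{t\geq1}\ep^{2t}R_t(a,b)\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: lifting $F$.} Let $Y:\g\to V_\ep$ be a $1$-cochain that vanishes on $\g^f$, has the same degrees and weights as $\eta$, and is congruent to $\eta$ modulo $\ep$. Suppose that $\frac12[Y,Y]=\omega+\ep^n\Omega$ for some $n\geq1$. By \eqref{contraction}, this holds for $Y=\eta$ and $n=1$.

The cochain $\omega$ is central and $L^3$ is torsion free, so the Jacobi identity $[Y,[Y,Y]]=0$ gives $[Y,\Omega]=0$. Thus the reduction $\Omega_0$ of $\Omega$ modulo $\ep$ satisfies $\nabla\Omega_0=0$. It vanishes when either argument is in $\g^f$, so $p\Omega_0=0$ and $(h\Omega_0)(\g^f)=0$. Lemma \ref{homotopy} gives $\Omega_0=\nabla h\Omega_0$. Let $s$ be a homogeneous lift of $h\Omega_0$ vanishing on $\g^f$. Then $Y-\ep^ns$ satisfies the same hypotheses with $n+1$ in place of $n$. In the limit we obtain $Y:\g\to\widehat V$ with $[Y(a)_\lambda Y(b)]=\omega(a,b)$.

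\emph{Step 2: splitting off $F$.} On $V_N$, the operators $Y(u_\alpha)_{(n)}$ and $Y(u^\alpha)_{(-n-1)}$, $n\geq0$, satisfy the relations of $\partial/\partial y^\alpha_n$ and $y^\alpha_n$, and we denote them so. Each vector is killed by all but finitely many $\partial/\partial y^\alpha_n$. It is also killed by all sufficiently long products of them: this holds for $N=1$ by \eqref{V1}, and in general by induction on $N$. Therefore the sum over multi-indices
$$
\sum_\nu\frac{(-y)^\nu}{\nu!}\Big(\frac{\partial}{\partial y}\Big)^\nu
$$
is a well defined projection onto their common kernel $B_N$, and Taylor's formula gives $V_N=B_N\otimes F$. This is a decomposition of vertex algebras, since $B_N$ is the commutant of $Y(\g)$. As a direct summand of $V_N$, the module $B_N$ is free. The projections are compatible as $N$ varies. We obtain an isomorphism $\phi:\widehat V\to B\,\widehat\otimes\,F$ lifting \eqref{V1}.

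\emph{Step 3: normalizing $\phi$.} Write $\phi(\bar a)=\ep^{-2}(f|a)+\ep^{-1}y(a)+r(a)$, where $r$ has values in $B\,\widehat\otimes\,F$. Suppose that $X=hr$ lies in $\ep^nL^0$, which is true for $n=0$. The element $\ep X$ is a combination of components of the $\ep\,y^\alpha_0r(u_\alpha)$, so it has degree $0$ and weight $1$. Hence $\exp(\ep X_{(0)})$ is an automorphism that preserves both gradings and is the identity modulo $\ep^{n+1}$. Composing $\phi$ with it replaces $r$ by
$$
r'\equiv r+[X,y]=r-\nabla hr\pmod{\ep^{n+1}}\,.
$$
Since $h\nabla h=h$, we get $hr'\in\ep^{n+1}L^0$. These corrections converge, so we may assume that $hr=0$.

\emph{Step 4: solving for $r$.} Put $\ww=pr$. It lifts $w_0$ and has the stated degrees and weights. Since $\phi$ is a homomorphism, \eqref{MC} gives
\begin{equation}\label{flat}
\nabla r=Dy+\ep\mc R(r)\,.
\end{equation}
By Lemma \ref{homotopy}, $r=pr+h\nabla r=\ww+hDy+\ep h\mc R(r)$. This is \eqref{fix}, whose right side is an $\ep$-adic contraction, and \eqref{phi} follows.

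Applying $p$ to \eqref{flat} gives $p\mc R(r)=0$, that is,
$$
\langle[r(a)_\lambda r(b)]\rangle=\ww([a,b])+k(a|b)\lambda\qquad(a,b\in\g^f)\,.
$$
Substitute $r=\ww+\sum\ep^n\rho_n$. The terms $\langle[\ww(a)_\lambda\rho_n(b)]\rangle$ vanish by Lemma \ref{props}(a), and the opposite ones vanish by skewsymmetry. Parts (b) and (c) of that lemma turn what remains into \eqref{opeeps}.
\end{proof}

The ordered monomials in the $\ww(u_i)$ reduce to a basis of $B_1$, so they form a basis of each $B_N$. They have non-negative degrees. Hence the degree $\ell$ part of $B_N$ is independent of $N>\ell$. The sum $B^{\gr}$ of these parts is a vertex algebra freely generated by the $\ww(u_i)$ over $\mb C[\ep]$. From now on we identify $\widehat V$ with $B\,\widehat\otimes\,F$ by $\phi$.

\subsection{Identification with the $W$-algebra}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By \eqref{opeeps}, it suffices to find an isomorphism $W\simeq B^{\gr}/(\ep-1)$ that preserves weights. Put $\bar\varphi(u)=\ep^{2|u|+1}\varphi(u)$ and $\bar\varphi^\alpha=\ep^{-2|u_\alpha|-1}\varphi^\alpha$. Together with $V_\ep$ and $F^{\rm ne}$, they generate a subalgebra $C_\ep\simeq V_\ep\otimes F^{\rm ch}\otimes F^{\rm ne}$ of $C[\ep^{\pm1}]$. It contains the degree $0$ element
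$$
Q=\sum_{\alpha\in I_+}\big(\eta(u_\alpha)+\Phi(u_\alpha)\big)\bar\varphi^\alpha
-\frac\ep2\sum_{\alpha,\beta\in I_+}:\!\bar\varphi([u_\alpha,u_\beta])\bar\varphi^\alpha\bar\varphi^\beta\!:\,.
$$
Let $C_N=C_\ep/\ep^NC_\ep$. By \eqref{phi} and Lemma \ref{props}(a), $\eta(\mf n)\subset F[[\ep]]$. So $B_N$ commutes with $Q$, and it is a subcomplex of $C_N$ with zero differential.

We claim that $B_N\to C_N$ is a quasi-isomorphism. Both sides are free over $\mb C[\ep]/(\ep^N)$, so by the five lemma we may take $N=1$. Then $C_1=B_1\otimes F'$, where $F'=F\otimes F^{\rm ch}\otimes F^{\rm ne}$, and $Q$ is a quadratic element of $F'$. The span $E$ of the generators of $F'$ is a subcomplex
$$
0\to\mf n\to\mf m\oplus\g_{1/2}\to\mf n^*\to0\,.
$$
The first map, $\bar\varphi(u)\mapsto y(u)+\Phi(u)$, is injective. The second is its transpose with respect to a non-degenerate form, so it is surjective. By \eqref{dim}, $E$ is exact. As a complex, $F'$ is the graded symmetric algebra of $\mb C[\partial]\otimes E$. So $H(F')=\mb C$, which proves the claim.

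Now rescale the generators in Lemma \ref{Pi}. For $\mf a$ use $\bar\varphi(u)$ and $d\bar\varphi(u)$. For $C^-$ use
\begin{equation}\label{minus}
\ep^{2|u_i|}J(u_i)\ \ (i\in I_0)\,,\qquad\ep^{2|u_\alpha|+1}J(u_\alpha)\ \ (\alpha\in I_-)\,,\qquad\bar\varphi^\alpha\,,\qquad\Phi(u)\,.
\end{equation}
The first two families differ from $\bar u_i$ and $\eta(u_\alpha)$ by $\mb C[\ep]$-combinations of the $:\!\bar\varphi(u)\bar\varphi^\beta\!:$. So the proof of Lemma \ref{Pi} applies over $\mb C[\ep]$. It shows that the elements \eqref{minus} freely generate $C^-_\ep=C_\ep\cap C^-[\ep^{\pm1}]$, and that $\Pi:C_\ep\to C^-_\ep$ is a $\mb C[\ep]$-linear homotopy inverse of the inclusion. We obtain compatible isomorphisms of bigraded vertex algebras
\begin{equation}\label{iso}
B_N\xrightarrow{\ \sim\ }H(C_N)\xrightarrow{\ \Pi\ }H(C^-_\ep/\ep^NC^-_\ep)\,.
\end{equation}

All the elements \eqref{minus} have non-negative degree. So reduction modulo $\ep^N$ does not change $C^-_\ep$ in degrees less than $N$, and \eqref{iso} gives $B^{\gr}\simeq H(C^-_\ep)$. Multiplication by $\ep-1$ is injective on any graded $\mb C[\ep]$-module, and $C^-=C^-_\ep/(\ep-1)$. The long exact sequence therefore gives $W=H(C^-)\simeq B^{\gr}/(\ep-1)$. We let $w(a)$ be the image of $\ww(a)$.

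(b) Let $w':\g^f\to B'$ satisfy \eqref{ope}, and let $A\subset W\oplus B'$ be the subalgebra generated by the pairs $(w(a),w'(a))$. These pairs satisfy \eqref{ope} as well. Filter $A$ by depth. By Lemma \ref{props}(b), the terms $R_t$ disappear in the associated graded algebra, which is thus a quotient of $V^\kappa(\g^f)$. By induction on depth, $A$ is spanned by ordered monomials. These map to a basis of $W$, so $A\to W$ is bijective, and $A$ is the graph of the required homomorphism.
\end{proof}

\section{Generators of the $W$-algebra $W^k(\g,f)$}\label{sec:gen}

The generators are found by inverting \eqref{phi}. Write each $\rho_n(u_j)$ as the finite expression of Remark \ref{universal}. Given a linear map $Z$ from $\g$ to a vertex algebra, define $\rho_n(u_j)[Z]$ by the substitution
\begin{multline*}
X\big(w(c_1),\dots,w(c_s)\big)\otimes y^{\alpha_1}_{n_1}\cdots y^{\alpha_m}_{n_m}\\
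\longmapsto\ Z(u^{\alpha_1})_{(-n_1-1)}\cdots Z(u^{\alpha_m})_{(-n_m-1)}\,X\big(Z(c_1),\dots,Z(c_s)\big)\,,
\end{multline*}
with the factors $y$ taken in any fixed order. Extend this linearly to all $a\in\g$.

\begin{theorem}\label{gens}
Let $q\in\g^f$ and $\ell=2|q|$. Define $Z_s:\g\to V^k(\g)$ by
\begin{equation}\label{Z}
Z_0=0\,,\qquad Z_{s+1}(a)=a-(f|a)-\sum_{n=0}^{\ell}\rho_n(a)[Z_s]\,.
\end{equation}
Then the generator of Theorem \ref{main} is $w(q)=\Pi\big(Z_{\ell+2}(q)\big)\in C^-$.
\end{theorem}

\begin{proof}
By \eqref{phi}, the map $Z=y+\ww:\g\to\widehat V$ satisfies
$$
Z(a)=\eta(a)-\ep\sum_n\ep^n\rho_n(a)[Z]\quad(a\in\mf m)\,,\qquad
Z(a)=\bar a-\sum_n\ep^n\rho_n(a)[Z]\quad(a\in\g^f)\,.
$$
Truncate the sums at $n=\ell$ and iterate, starting from $0$. We get homogeneous maps $\tilde Z_s:\g\to V_\ep$, which specialize to $Z_s$ at $\ep=1$.

We claim that, for $s\leq\ell+2$, the map $\tilde Z_s$ agrees with $Z$ modulo $\ep^s$ on $\mf m$ and modulo $\ep^{s-1}$ on $\g^f$. There is nothing to prove for $s=0$. Assume the claim for some $s\leq\ell+1$. Since $\rho_0$ does not involve $w$, we have $\ep^n\rho_n(a)[\tilde Z_s]\equiv\ep^n\rho_n(a)[Z]$ modulo $\ep^s$ for all $n$. The omitted terms are also divisible by $\ep^s$. This gives the claim for $s+1$.

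Thus $\tilde Z_{\ell+2}(q)\equiv\ww(q)$ modulo $\ep^{\ell+1}$. Both have degree $\ell$, so \eqref{iso} with $N=\ell+1$ shows that $\Pi\tilde Z_{\ell+2}(q)$ is the image of $\ww(q)$ in $H^0(C^-_\ep)$. Now set $\ep=1$.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Elements of conformal weight $1$}

If $|a|=0$ and $|b|\leq\frac12$, the sum in \eqref{ope} is empty, and $[w(a)_\lambda w(b)]=w([a,b])+\kappa(a,b)\lambda$. For $|a|=0$, Theorem \ref{gens} involves only $\rho_0(a)$, and each monomial of $\rho_0(a)$ has a factor $y(u)$ with $u\in\mf n$. Placing that factor on the left and using the formula for $\hat u$, we find
$$
w(a)=J(a)-\frac12\sum_{\alpha}:\!\Phi(u^\alpha)\Phi([u_\alpha,a])\!:\,.
$$
These are the currents found in \cite{KW04}.

\subsection{The Virasoro algebra}

Let $\g=\mf{sl}_2$ with $(e|f)=1$. Put $w=w(f)$, $\beta=y(e)$, $\gamma=-y(x)$ and $c=\frac{k+2}4$. Primes denote derivatives, and products are taken in the polynomial ring $F$. The recursion gives $\rho_n(e)=0$,
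$$
\rho_0(x)=-\gamma\beta\,,\quad\rho_1(x)=c\beta'\,,\quad\rho_2(x)=-c\beta\beta'\,,\quad\rho_3(x)=c\beta^2\beta'\,,
$$
and
\begin{gather*}
\rho_0(f)=-\gamma^2\,,\qquad\rho_1(f)=-w\beta+k\gamma'-\gamma^2\beta\,,\qquad\rho_2(f)=w\beta^2+2c\gamma\beta'\,,\\
\rho_3(f)=-w\beta^3-2c\gamma\beta\beta'+ck\beta''\,,\\
\rho_4(f)=w\beta^4+2c\gamma\beta^2\beta'-2ck\beta\beta''+\big(c^2-\tfrac32ck\big)\beta'^2\,.
\end{gather*}
By \eqref{wick}, $R_1=(k+2)(\partial+2\lambda)w$. The pairs $\{i,j\}=\{0,4\},\{1,3\},\{2,2\}$ give, in this order,
$$
R_2=-\frac{\lambda^3}6\Big((22ck-4c^2)+(12ck^2+8c)+4c^2\Big)=-\frac{(k+2)(2k+1)(3k+4)}{12}\,\lambda^3\,.
$$
So $W$ is commutative for $k=-2$. Otherwise $w/(k+2)$ is a Virasoro element with the well known central charge $13-6(k+2)-\frac6{k+2}$.

\subsection{The classical limit}

The definitions of $\rho_n$ and $R_t$, Lemma \ref{homotopy} and identity \eqref{MC} make sense when $B$ is a PVA and $F$ is replaced by the PVA with the same brackets on generators. In that setting we take $k=1$.

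\begin{lemma}\label{schur}
For any PVA $B$, any linear map $w:\g^f\to B$ and $a,b\in\g^f$, the polynomial $R_t(a,b)$ is the symbol of the $t$-th summand of \eqref{dskv}.
\end{lemma}

\begin{proof}
Let $r$ solve \eqref{fix}, let $A$ be as in \eqref{MC}, and put $\mc E=\nabla r-Dy-\ep\mc R(r)$. Since $\nabla w=0$ and $r-w$ is in the image of $h$, we have $h\nabla r=r-w$. So $h\mc E=0$. Taking the part linear in $y$ gives $h\langle\mc E\rangle=0$. Clearly $\nabla\langle\mc E\rangle=0$, so $\langle\mc E\rangle=p\langle\mc E\rangle$. Thus $\langle\mc E\rangle$ vanishes when either argument lies in $\mf m$.

Write the part of $A(a)$ linear in $y$ as $\sum_\alpha S_\alpha(a)y(u^\alpha)$, where the $S_\alpha(a)$ are Laurent series in $\ep$ of differential operators over $B$. By the Leibniz rule, $\langle\{A(a)_\lambda A(b)\}\rangle-\{w(a)_\lambda w(b)\}$ is the symbol of
$$
G(b,a)=\sum_{\alpha,\beta}S_\beta(b)\,\omega(u^\alpha,u^\beta)\,S_\alpha(a)^*\,.
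$$
For $a,b\in\g^f$ this symbol is $\sum_{t\geq1}\ep^{2t}R_t(a,b)$. If $a$ or $b$ lies in $\mf m$, the first paragraph and \eqref{MC} give $G(b,a)=\ep^{-2}\omega(a,b)+H(b,a)$.

The square matrix $(S_\alpha(u^\beta))=\ep^{-1}(1+O(\ep))$ is invertible. So the factorization of $G$ implies
$$
G(b,a)=\sum_{\alpha,\beta}G(b,u_\alpha)\,(\Gamma^{-1})_{\alpha\beta}\,G(u^\beta,a)\,,\qquad
\Gamma_{\beta\alpha}=G(u^\beta,u_\alpha)=\ep^{-2}\delta_{\alpha\beta}+H(u^\beta,u_\alpha)\,.
$$
For $a,b\in\g^f$ the outer factors are $H(b,u_\alpha)$ and $H(u^\beta,a)$. Expanding $\Gamma^{-1}$ as a geometric series completes the proof.
\end{proof}

\begin{theorem}\label{classical}
Let $k=1/\hbar$, choose $\hbar^{1/2}$, and put $w_\hbar(a)=\hbar^{1+|a|}w(a)$. The coefficients of $\hbar^{-1}[w_\hbar(a)_\lambda w_\hbar(b)]$ in the basis of ordered monomials in the $w_\hbar(u_i)$ are polynomials in $\hbar$ and $\lambda$. At $\hbar=0$ they are given by \eqref{dskv}.
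\end{theorem}

\begin{proof}
Multiply $y(a)$ and $r_T(a)$ by $\hbar^{1+|a|}$ as well. In the new variables, \eqref{trees} and \eqref{ope} keep their form, with three changes. Every $\lambda$-bracket is divided by $\hbar$, every contraction in \eqref{wick} is multiplied by $\hbar$, and $k$, $\kappa$ become $1$, $\hbar\kappa=(\cdot|\cdot)+O(\hbar)$.

We use induction on $m=|a|+|b|$. Products of total depth at most $m-1$ are reduced to ordered monomials using only brackets covered by the inductive hypothesis, and each use contributes a factor $\hbar$. So, in this range of depths, $X_{(n)}X'$ for $n<0$ and $\hbar^{-1}X_{(n)}X'$ for $n\geq0$ have polynomial coefficients. At $\hbar=0$ they become the corresponding operations of $\mc W(\g,f)$.

Only this range of depths occurs in $R_t(a,b)$. For $n\geq0$, every non-zero term of \eqref{tensor} has $j\geq0$ or contains a contraction, and this cancels the factor $\hbar^{-1}$. The terms that survive at $\hbar=0$ are those of the bracket on a tensor product of PVA's. Hence $R_t(a,b)$ is polynomial in $\hbar$ and specializes to its PVA version, to which Lemma \ref{schur} applies.
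\end{proof}

\section{Generators and relations of $W^{\fin}(\g,f)$}\label{sec:fin}

Let $\mc I\subset U(\g)$ be the left ideal generated by the elements $u-(f|u)$, $u\in\g_{\geq1}$. The quantum finite $W$-algebra is $W^{\fin}(\g,f)=(U(\g)/\mc I)^{\ad\mf n}$, see \cite{Pre02,GG02}.

Replace $F$ by the Weyl algebra $F^{\fin}=\mb C[y^\alpha]$ with the Moyal product
$$
P*P'=\mu\exp\Big(\frac12\sum_{\alpha,\beta}\omega(u^\alpha,u^\beta)\frac{\partial}{\partial y^\alpha}\otimes\frac{\partial}{\partial y^\beta}\Big)(P\otimes P')\,.
$$
For an associative algebra $B$ and a linear map $w:\g^f\to B$, define $\rho_n(a)\in B\otimes F^{\fin}$ by \eqref{ops}--\eqref{trees}, with commutators in place of $\lambda$-brackets, $K=0$, and only the terms $n=0$ in \eqref{h}. Define $\rho_n(a)[Z]$ as in Section \ref{sec:gen}, now replacing a monomial in the $y^\alpha$ by the symmetrized product of the $Z(u^\alpha)$.

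\begin{theorem}\label{finite}
For $q\in\g^f$ and $\ell=2|q|$, define $Z_s:\g\to U(\g)$ by \eqref{Z}, and let $w(q)$ be the image of $Z_{\ell+2}(q)$ in $U(\g)/\mc I$. The ordered monomials in the $w(u_i)$, $i\in I_0$, form a basis of $W^{\fin}(\g,f)$. This algebra has the defining relations
$$
[w(a),w(b)]=w([a,b])-\sum_{1\leq t\leq|a|+|b|}\ \sum_{i+j=2t}\big\langle[\rho_i(a),\rho_j(b)]\big\rangle\,,
$$
in which the $t$-th summand is a non-commutative polynomial in the generators, of depth $|a|+|b|-t$.
\end{theorem}

\begin{proof}
We have $\ad y(u_\alpha)=\partial/\partial y^\alpha$. So Lemma \ref{homotopy} holds for $L=\bigwedge\g^*\otimes M$, and Lemma \ref{props} holds with $\lambda=0$. Define $U_\ep\subset U(\g)[\ep^{\pm1}]$ and $U_N$ as in Section \ref{sec:proof}, so that $U_1=U(\g^f)\otimes F^{\fin}$.

The proof of Proposition \ref{factor} applies with two substitutions. In Step 2, the roles of $\partial/\partial y^\alpha$ and $y^\alpha$ are played by $\ad Y(u_\alpha)$ and by the average of left and right multiplication by $Y(u^\alpha)$. These satisfy the same commutation relations as before. In Step 3, $X_{(0)}$ becomes $\ad X$. We get $U_N=B_N\otimes F^{\fin}$, formulas \eqref{phi} and \eqref{opeeps} with $\lambda=0$, and the algebra $B^{\gr}$. As before, $B_N$ commutes with $\eta(\mf n)$.

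Let $M_\ep=U_\ep/U_\ep\eta(\g_{\geq1})$. It is a free $\mb C[\ep]$-module on the ordered monomials in $\bar u_i$, $i\in I_0$, and $\eta(u^\alpha)$, $\alpha\in I_+$. All of these have non-negative degree. The $\ad\eta(\mf n)$-invariants of $M_\ep/\ep^NM_\ep$ form an algebra $H_N$, and the quotient map gives a homomorphism $B_N\to H_N$.

This homomorphism is bijective for $N=1$. Indeed, $F^{\fin}/F^{\fin}y(\g_{\geq1})$ has a basis of ordered monomials in the $y^\alpha$, $\alpha\in I_+$, and the $\ad y(u_\alpha)$ act on them as the partial derivatives. Bijectivity for all $N$ follows by induction from the exact sequence
$$
0\to H_{N-1}\xrightarrow{\ \ep\ }H_N\to H_1\,.
$$

The operators $\ad\eta(u)$, $u\in\mf n$, do not raise the degree. Taking $N$ larger than a given degree, we conclude that $B^{\gr}$ is the algebra of invariants of $M_\ep$. Setting $\ep=1$ identifies the graded pieces of $M_\ep$ with an increasing exhaustive filtration of $U(\g)/\mc I$. Hence $W^{\fin}(\g,f)\simeq B^{\gr}/(\ep-1)$, which gives the basis and the relations. The proof of Theorem \ref{main}(b) shows that the relations are defining. The proof of Theorem \ref{gens}, with $U_\ep\to M_\ep$ in place of $\Pi$, identifies the generators.
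\end{proof}

\section{Formal inverse Hamiltonian reduction}\label{sec:inverse}

Let $F_m$ be the degree $m$ part of $F$. Let $W\,\widetilde\otimes\,F$ be the space of series $\sum_mv_m$ with $v_m\in W\otimes F_m$ and $v_m=0$ for $m\gg0$. All $n$-th products extend to this space.

\begin{corollary}
For all $\g$, $f$ and $k$, the assignment
$$
a\longmapsto(f|a)+y(a)+w(a^\sharp)+\sum_{n\geq0}\rho_n(a)\qquad(a\in\g)
$$
extends to an injective map $V^k(\g)\to W^k(\g,f)\,\widetilde\otimes\,F$ that preserves the vacuum and all $n$-th products.
\end{corollary}

\begin{proof}
Let $v\in V$. For large $\ell$, the element $\ep^\ell v$ lies in $V_\ep\subset\widehat V$. Its image under $\phi$ has degree $\ell$, so it is determined by its components in $B^{\gr}_{\ell-m}\otimes F_m$, $m\leq\ell$. Set $\ep=1$, which is injective on each graded piece of $B^{\gr}$. The resulting series does not depend on $\ell$. This defines an injective map that preserves products, and \eqref{phi} gives its value on the currents.
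\end{proof}

\begin{remark}
The simplicity of $\g$ entered only through the facts about the BRST complex quoted in Section \ref{sec:def}. Those facts are proved in \cite{KW04} for Lie superalgebras too. We expect the results to carry over with the Koszul sign rule, but we have not written out the signs and do not claim that case here.
\end{remark}

\end{document}
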